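\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{The mean values of cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n(k)$ be the coefficient of $z^k$ in the $n$th cyclotomic polynomial, and let $6e_k/\pi^2$ be its mean value over $n$. M\"oller conjectured in 1970 that $0\le e_k\le 1/2$ for all $k\ge1$. We show that this fails for almost all $k$. On a set of density one we have
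\[
\log|e_k|\sim C\sqrt k\,(\log k)^{-1/4}\sim\log\max_n|a_n(k)|
\]
with an explicit $C>0$, and each sign of $e_k$ occurs with density $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

For $n>1$ write the $n$th cyclotomic polynomial as
\[
\Phi_n(z)=\prod_{d\mid n}(1-z^d)^{\mu(n/d)}=\sum_{k\ge0}a_n(k)z^k .
\]
Each $a_n(k)$ is a sum over the partitions of $k$ with weights $0$ and $\pm1$, so $A(k):=\max_n|a_n(k)|$ is finite. M\"oller \cite{Mo} proved that the scaled mean values
\[
e_k:=\zeta(2)\lim_{x\to\infty}\frac1x\sum_{1<n\le x}a_n(k)\qquad(k\ge1)
\]
exist and are rational. The sequence begins $0,\frac12,\frac16,\frac13,\frac18,\frac7{24}$, and he conjectured that
\begin{equation}\label{conj}
0\le e_k\le\tfrac12\qquad\text{and}\qquad(-1)^k(e_k-e_{k+1})>0
\end{equation}
for all $k$. Gallot, Moree and Hommersom \cite{GMH} found four exceptions to the second inequality. They verified the first for $k\le100$, in which range $e_k$ appears to decay to zero. Its truth, and the behavior of $e_k$ for large $k$, are their open problems (P5) and (P7).

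We begin with a qualitative consequence of our main theorem.

\begin{theorem}\label{T1}
The sets $\{k:e_k<0\}$ and $\{k:e_k>\frac12\}$ both have density $\frac12$. The second inequality in \eqref{conj} fails on a set of lower density at least $\frac1{12}$.
\end{theorem}

Let $\cP_0$ be the set of primes $p\equiv\pm5\pmod{12}$, and put
\begin{equation}\label{kappa}
\kappa:=\bigg(\frac{\pi^3}{144\sqrt3\,\log(2+\sqrt3)}\prod_{p\in\cP_0}(1-p^{-2})\bigg)^{1/2},
\qquad C:=2^{5/4}\sqrt\kappa=1.29\ldots
\end{equation}

\begin{theorem}\label{T2}
As $k\to\infty$ through a set of density one, we have $e_ke_{k+6}<0$ and
\[
\log|e_k|\sim\log A(k)\sim C\frac{\sqrt k}{(\log k)^{1/4}} .
\]
The same holds with $e_k$ replaced by the mean value $b_k$ of $a_n(k)$ over squarefree $n$.
\end{theorem}

The assertion on $b_k$ answers problem (P4) of \cite{GMH} in the negative. To describe the generating function of $(b_k)$, for any set $\cP$ of primes let
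\[
c_\cP(m):=\frac1m\prod_{p\mid m,\ p\in\cP}(1-p),\qquad
\Psi_\cP(z):=\sum_{m\ge1}c_\cP(m)z^m\qquad(|z|<1).
\]
If $n>1$ is squarefree with set of prime factors $\cP$, then $\Phi_n=\exp(-\mu(n)\Psi_\cP)$. The coefficient of $z^k$ here depends only on $\mu(n)$ and on the primes $p\le k$ in $\cP$. Among squarefree $n$ the conditions $p\mid n$ $(p\le k)$ have relative densities $1/(p+1)$, the condition $\mu(n)=1$ has relative density $\frac12$, and all of them are independent, by the prime number theorem. Hence
\begin{equation}\label{E}
E(z):=\sum_{k\ge0}b_kz^k=\mathbb E\cosh\Psi_\cP(z),
\end{equation}
where the random set $\cP$ contains each $p$ independently with probability $1/(p+1)$.

The expectation \eqref{E} is governed by very rare sets $\cP$, whose contributions have widely varying arguments. The main point is that they do not cancel, even after $k$ is restricted to a residue class. Let $W(X):=X/\sqrt{\log(2+X)}$.

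\begin{theorem}\label{T3}
Fix $j\in\mathbb Z$. As $X\to\infty$ there are complex numbers $\tau=(1+o(1))/X$ such that
\[
\Big|\sum_{k\equiv j\,(12)}b_ke^{-k\tau}\Big|\ge\exp\big((\kappa-o(1))W(X)\big).
\]
\end{theorem}

Theorem \ref{T1} follows quickly from Theorem \ref{T2}. The shift $k\mapsto k+6$ exchanges the two signs outside a set of density zero, which gives the first assertion. For almost all $k$ there is an $i\in[k,k+5]$ with $e_ie_{i+1}<0$, and then $e_i-e_{i+1}$ and $e_{i+6}-e_{i+7}$ have opposite signs. This gives the second.

We now recall what is known about $A(k)$. Erd\H os and Vaughan \cite{EV} bounded it through the size of $\Phi_n$ inside the unit disc. Vaughan \cite{Va} used a quadratic character to produce large coefficients, and Montgomery and Vaughan \cite{MV85} showed that $\log A(k)\asymp\sqrt k(\log k)^{-1/4}$. Bachman \cite{Ba} obtained an asymptotic formula, in which the discriminant $12$ is extremal. These results give no lower bound for $|e_k|$. The extremal problem treated in Sections \ref{minor} and \ref{major} is Bachman's. We give a separate proof because we need a description of all nearly extremal sets $\cP$. The new part of the argument is in Sections \ref{prI}--\ref{last}. A division into minor, major and several equally strong principal arcs is also used by Daniels \cite{Da} for M\"obius-signed partition numbers.

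\begin{remark}
The decimal $1.5394\ldots$ recorded for Bachman's constant in \cite{Fi} is $2^{1/4}C$. We have not traced the source of this difference and do not use that evaluation. Both the upper and the lower bound with the constant \eqref{kappa} are proved below.
\end{remark}

\section{Notation and structure}

We write $e(\alpha)=\exp(2\pi i\alpha)$, $\omega=e(1/12)$ and $\ell=\log X$, where $X$ is large. The primitive character modulo $12$ is $\xi$, so that $\cP_0=\{p:\xi(p)=-1\}$. Implied constants never depend on $\cP$, and we drop this subscript when the set is clear. The function $c$ is multiplicative, $|c|\le1$, and
\[
F(s,\chi):=\sum_{m\ge1}\frac{c(m)\chi(m)}{m^s}=L(s+1,\chi)\prod_{p\in\cP}\Big(1-\frac{\chi(p)}{p^s}\Big).
\]
We let $d_X(\cP)$ be the sum of $1/p$ over the primes $5\le p\le X$ in $\cP\triangle\cP_0$.

Besides classical facts on primes and $L$-functions \cite{MV07}, we use the following results.

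\begin{lemma}\label{cited}
Let $f$ be multiplicative with $|f|\le1$ and Dirichlet series $F$.
\begin{enumerate}
\item[(a)] \cite{MV85} One has $\log A(k)\ll\sqrt k(\log k)^{-1/4}$ for $k\ge2$.
\item[(b)] \cite{MV77} If $|\alpha-a/q|\le q^{-2}$, $(a,q)=1$ and $2\le R\le q\le x/R$, then
\[
\sum_{n\le x}f(n)e(n\alpha)\ll\frac x{\log x}+\frac{x(\log R)^{3/2}}{R^{1/2}}.
\]
\item[(c)] \textup{(Hal\'asz--Montgomery; see \cite[\S III.4.3]{Te})} One has
\[
\sum_{n\le x}f(n)\ll\frac x{\log x}\int_{1/\log x}^1
\bigg(\sum_{j\in\mathbb Z}\max_{|t-j|\le1/2}\frac{|F(1+\sigma+it)|^2}{1+j^2}\bigg)^{1/2}\frac{d\sigma}\sigma .
\]
\item[(d)] \cite[Thm.~1]{GK} If $\nu$ is real and $\sum_{p\le x}f(p)\log p=\nu x+O_N(x(\log x)^{-N})$ for every $N$, then
\[
\sum_{n\le x}f(n)=x(\log x)^{\nu-1}\Big(\frac{\lim_{s\to1^+}(s-1)^\nu F(s)}{\Gamma(\nu)}+O_f\Big(\frac1{\log x}\Big)\Big).
\]
\end{enumerate}
\end{lemma}

\subsection*{Structure}
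Section \ref{unif} collects estimates valid for every $\cP$. Sections \ref{minor} and \ref{major} show that $|\Re\Psi_\cP(z)|$ is nearly maximal only when $z$ is near a primitive twelfth root of unity and $\cP$ is near $\cP_0$. Sections \ref{prI} and \ref{prII} approximate the expectation \eqref{E} near those roots by products over large primes. In Section \ref{zeros} we rule out cancellation between two such products by showing that their zeros differ. Section \ref{last} passes to individual coefficients.

\section{Estimates for arbitrary sets of primes}\label{unif}

Comparing coefficients, for disjoint sets of primes $\cS$ and $\cL$ we have
\begin{equation}\label{add}
\Psi_{\cS\cup\cL}(z)=\sum_{d:\ p\mid d\Rightarrow p\in\cL}\mu(d)\Psi_\cS(z^d).
\end{equation}
In particular, adjoining one prime $p$ to $\cS$ subtracts $\Psi_\cS(z^p)$.

\begin{lemma}\label{U}
Let $|z|=e^{-1/X}$. Then $\Psi_\cP(z)\ll W(X)$ for all $X>0$. If $0<\eps<\frac12$, $X>X_0(\eps)$ and $\sum_{p\le X,\,p\in\cP\triangle\cQ}1/p\le\eps$, then
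\begin{equation}\label{lip}
\Psi_\cP(z)-\Psi_\cQ(z)\ll\sqrt\eps\,W(X).
\end{equation}
\end{lemma}

\begin{proof}
For $X\le1$ we trivially have $\Psi(z)\ll e^{-1/X}$. The $k$th coefficient of $\exp(\pm\Psi_\cP)$ is $a_n(k)$, where $n$ is the product of the primes $p\le k$ in $\cP$ and of one or two primes exceeding $k$. Lemma \ref{cited}(a) therefore gives $|\Re\Psi(z)|\ll W(X)$ for $X\ge1$. By the Borel--Carath\'eodory inequality $\Psi'(z)\ll XW(X)$, and radial integration proves the first claim.

For the second, change the primes one at a time. Those with $p\le X^{1-\eps}$ contribute $O(\eps\cdot\eps^{-1/2}W(X))$. By Chebyshev's bound the others contribute
\begin{equation}\label{tail}
\ll\sum_{X^{1-\eps}<p\le X}W(X/p)+\sum_{p>X}e^{-p/X}
\ll\frac X\ell\sum_{0\le j\le\eps\ell}(1+j)^{-1/2}\ll\sqrt\eps\,W(X).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{Fbound}
Let $\chi$ be a character modulo $q$, and let $\delta_\chi$ be $1$ if $\chi$ is real and nonprincipal and $0$ otherwise. For $0<\sigma\le1$ one has
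\[
F(1+\sigma+it,\chi)\ll_\eps(q(2+|t|))^\eps\,\sigma^{-3/8}\big(1+\delta_\chi(\sigma+|t|)^{-1/8}\big).
\]
\end{lemma}

\begin{proof}
We have $\max(0,-\cos\theta)\le\frac14(1-\cos\theta)^2=\frac38-\frac12\cos\theta+\frac18\cos2\theta$. The Euler product thus gives
\[
F(1+\sigma+it,\chi)\ll\sigma^{-3/8}|L(1+\sigma+it,\chi)|^{-1/2}|L(1+\sigma+2it,\chi^2)|^{1/8}.
\]
Now use the classical bounds for $L^{\pm1}$ to the right of $1$, including Siegel's theorem. When $\chi$ is principal, the pole of the first $L$-function outweighs that of the second.
\end{proof}

Given $q$, the letter $g$ runs over the positive integers all of whose prime factors divide $q$. For $(n,q)=1$ expand $e(gn/q)=\sum_{\chi\bmod q}\gamma_g(\chi)\chi(n)$. Let $\chi$ be induced by the primitive character $\chi^*$ modulo $r$, and put $q'=q/(q,g)$. By \cite[Thm.~9.12]{MV07}, $\gamma_g(\bar\chi)$ vanishes unless $r\mid q'$, in which case
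\begin{equation}\label{gauss}
\gamma_g(\bar\chi)=\frac{\mathfrak g(\chi^*)}{\varphi(q')}\,
\overline{\chi^*}\Big(\frac g{(q,g)}\Big)\chi^*\Big(\frac{q'}r\Big)\mu\Big(\frac{q'}r\Big),
\end{equation}
where $\mathfrak g$ is the Gauss sum. In particular $|\gamma_g(\chi)|^2\ll_\eps gq^{\eps-1}$.

\section{The minor arcs}\label{minor}

\begin{proposition}\label{Pminor}
Let $\eta>0$, $X>X_0(\eta)$ and $z=e^{-1/X}e(\alpha)$. If $|\Psi_\cP(z)|\ge\eta W(X)$, then there is a reduced fraction $a/q$ with $q+X|\alpha-a/q|\ll_\eta1$.
\end{proposition}

\begin{proof}
Choose a reduced fraction with $q\le X/\ell^4$ and $|\alpha-a/q|\le\ell^4/(qX)$. If $q>\ell^2$, apply Lemma \ref{cited}(b) with $R=\ell^2$ for $x\ge X/\ell$. Partial summation then gives $\Psi(z)=o(W(X))$. So we may write $z=e(a/q)e^{-\tau}$ with $q\le\ell^2$, $\Re\tau=1/X$ and $1\le T:=X|\tau|\ll\ell^4$. We must bound $qT$.

Following Hal\'asz's method, we use $c\log=c*\Lambda_c$, where $\Lambda_c$ is supported on prime powers and $\Lambda_c(p^j)=(p^{-j}-1_\cP(p))\log p$. Trivial estimates give
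\[
\ell\,\Psi(z)=-\sum_{p\in\cP,\ p\le X}\Psi(z^p)\log p+O(X).
\]
Fix a small $\eps>0$. By Lemma \ref{U} and \eqref{tail}, the primes outside $(X^\eps,X^{1-\eps}]$ contribute $O(\sqrt\eps\,\ell W(X))$. Put
\[
V(b,u):=\sum_mc(m)(\log m)e(mb/q)e^{-mu\tau}.
\]
Then $\Psi(z^p)\log(X/p)=V(ap,p)+O(X/p)$. Since $\partial_uV\ll\ell^5X/u^2$ for $1\le u\le2X$, we may also replace $V(ap,p)$ by its average over $p\le u\le p(1+\ell^{-7})$ with error $O(X/p)$. The Brun--Titchmarsh and Cauchy--Schwarz inequalities now give
\begin{equation}\label{m1}
\Psi(z)\ll\sqrt\eps\,W(X)+\frac{(\ell I)^{1/2}}{\eps\ell^2},\qquad
I:=\frac1{\varphi(q)}\sum_{\substack{b\bmod q\\(b,q)=1}}\int_1^{2X}|V(b,u)|^2u\,du .
\end{equation}

The Mellin transform of $V(b,\cdot)$ is
\[
-\Gamma(s)\tau^{-s}\sum_gc(g)\sum_\chi\gamma_g(\chi)\chi(b)\big(g^{-s}F(s,\chi)\big)'.
\]
Take $s=1+1/\ell+it$. As $\frac\pi2-|\arg\tau|\ge1/T$, Stirling's formula gives $|\Gamma(s)\tau^{-s}|^2\ll X^2T^{-1}e^{-|t|/T}$. By Plancherel's theorem, Minkowski's inequality and orthogonality,
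\[
I^{1/2}\ll\sum_g\bigg(\frac{X^2}T\sum_\chi|\gamma_g(\chi)|^2\int e^{-|t|/T}\big|(g^{-s}F(s,\chi))'\big|^2dt\bigg)^{1/2}.
\]
The coefficients of $F'/F$ are bounded by $\Lambda(n)$. By the majorant principle \cite[Ch.~7, Thm.~3]{Mon}, the integral of $|F'/F|^2$ over any unit interval is therefore $O(\ell)$. We bound $F$ on each such interval by Lemma \ref{Fbound}. The number of real characters and the sum $\sum_gg^{-1/2}\log2g$ are both $q^{o(1)}$, and so
\[
I^{1/2}\ll X\ell\,(qT)^{1/100}\big(\ell^{-1/8}+(qT)^{-1/2}\big).
\]
Thus \eqref{m1} yields $\eta\ll\sqrt\eps+\eps^{-1}(\ell^{-1/16}+(qT)^{-1/3})$. It remains to take $\eps$ small in terms of $\eta$.
\end{proof}

\section{The major arcs}\label{major}

In this section $X\to\infty$ along a sequence, $\cP$ may vary with $X$, and we pass freely to subsequences. Let $S(\tau,\chi):=\sum_nc(n)\chi(n)e^{-n\tau}$. For a fixed real nonprincipal $\chi$ modulo $q$, let $S_0$ denote this sum when $\cP$ is $\cP_\chi:=\{p:\chi(p)=-1\}$. Since
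\[
\prod_{p\in\cP_\chi}(1+p^{-s})^2=\frac{\zeta(s)}{L(s,\chi)}\prod_{p\mid q}(1-p^{-s})\prod_{p\in\cP_\chi}(1-p^{-2s}),
\]
Lemma \ref{cited}(d) with $\nu=\frac12$ and partial summation give
\begin{equation}\label{S0}
S_0(\tau,\chi)=\frac{B_\chi+o(1)}{\tau\sqrt{\log(1/|\tau|)}},\qquad
B_\chi:=L(2,\chi)\bigg(\frac{\varphi(q)}{\pi qL(1,\chi)}\prod_{p\in\cP_\chi}(1-p^{-2})\bigg)^{1/2},
\end{equation}
as $\tau\to0$ in any sector $|\arg\tau|\le\theta<\frac\pi2$. The next lemma rests on an integral equation of the type studied by Wirsing and by Granville and Soundararajan; see \cite{GS}.

\begin{lemma}\label{compare}
Let $\Delta$ be the set of primes $p\le X$ in $\cP\triangle\cP_\chi$ with $p\nmid q$, and suppose that $\sum_{p\in\Delta}1/p\ll1$. Along a subsequence there is a $\theta\in[-1,1]$ such that
\[
S(\tau,\chi)=\frac{\theta B_\chi+o(1)}{\tau\sqrt\ell}
\]
whenever $X\tau$ tends to a limit with positive real part. If $|\theta|=1$, then $\sum_{p\in\Delta}1/p\to0$.
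\end{lemma}

\begin{proof}
At a cost of $O(X/\ell)$ we may suppose that $\cP$ and $\cP_\chi$ agree above $X$. Then $S(\tau,\chi)=\sum_dh(d)S_0(d\tau,\chi)$, where $\sum h(d)d^{-s}$ has one Euler factor, $1-p^{-s}$ or $(1+p^{-s})^{-1}$, for each $p\in\Delta$. We have $\sum|h(d)|/d\ll1$, and hence $\sum_{d\le x}|h(d)|\ll x/\log x$ by \cite[Thm.~2.14]{MV07}. As in \eqref{tail}, the terms with $d>X^{1-\eps}$ sum in absolute value to $O(\sqrt\eps\,W(X))$.

We may assume that the measures $\sum_{p\in\Delta}p^{-1}\delta_{(\log p)/\ell}$ converge weakly. By Mertens' theorem the limit is $m\delta_0+\lambda(t)\,dt/t$, where $0\le\lambda\le1$ and $\lambda$ is supported in $[0,1]$. The measures $\sum_dh(d)d^{-1}\delta_{(\log d)/\ell}$ have bounded variation, and their Laplace transforms are Euler products. Along a subsequence they therefore converge weakly to
\[
\theta_0\exp_*(-\lambda(t)\,dt/t)=:\theta_0(\delta_0+\psi(t)\,dt),\qquad0<\theta_0\le e^{-m/2},
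\]
where $\exp_*$ is the convolution exponential. Multiplication by $t$ is a derivation for convolution, so $t\psi=-\lambda-\lambda*\psi$. Thus $\psi$ is integrable and $t\psi$ is bounded. Put
\[
M(u):=u^{-1/2}+\int_0^u\psi(t)(u-t)^{-1/2}dt,\qquad v(u):=\sqrt u\,M(u).
\]
Then $v$ is continuous on $(0,1]$, and splitting the integral at $(1-\eps)u$ shows that $v(0^+)=1$. Inserting \eqref{S0}, with a continuous cutoff between $d=X^{1-2\eps}$ and $X^{1-\eps}$, and letting $\eps\to0$, we obtain the asserted formula with $\theta=\theta_0v(1)$.

The derivation property also gives $uM=(\frac12-\lambda)*M$, that is,
\[
v(u)=\int_0^u(1-2\lambda(t))\,v(u-t)\,\frac{dt}{2\sqrt{u(u-t)}} .
\]
The last factor is a probability measure. If $|v|$ attains its maximum at $u>0$, it is therefore constant on $[0,u]$. Hence $|v|\le1$. If $|\theta|=1$, then $m=0$, $v\equiv1$, and $\lambda=0$ almost everywhere.
\end{proof}

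For a fundamental discriminant $D\ne1$ with character $\chi_D$, let
\[
N(D):=w_D\,L(2,\chi_D)^2\prod_{\chi_D(p)=-1}(1-p^{-2}),\qquad
\Lambda_D:=\varphi(|D|)L(1,\chi_D),
\]
where $w_D=(10/9)^2$ if $D\equiv5\pmod8$ and $w_D=1$ otherwise. Put $Q(D)=N(D)/\Lambda_D$ for $D>0$ and $Q(D)=N(D)/(4\Lambda_D)$ for $D<0$.

\begin{lemma}\label{twelve}
One has $Q(12)=\pi\kappa^2>0.27$, and $Q(D)<0.27$ for $D\ne12$.
\end{lemma}

\begin{proof}
We have $L(2,\xi)^2=\pi^4/108$ and $\Lambda_{12}=4\log(2+\sqrt3)/\sqrt3<3.042$. This gives the formula for $Q(12)$. Extending the product to all $p\ge5$ gives $N(12)\ge\pi^2/12$, and so $Q(12)>0.27$.

In general the odd primes contribute at most $(\pi^2/8)^2$ to $N(D)$. Thus $N(D)$ is at most $2.706$, $1.523$ or $0.902$, according as $D\equiv1\pmod8$, $D$ is even, or $D\equiv5\pmod8$. By the class number formula $\Lambda_{-3}>1.2$, $\Lambda_{-4}=\pi/2$, and $\Lambda_D\ge\pi\varphi(|D|)/\sqrt{|D|}\ge\pi$ for $D<-4$. This settles $D<0$.

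For $D>0$ the fundamental unit is at least $\sqrt{D-4}$, so $\Lambda_D\ge\varphi(D)D^{-1/2}\log(D-4)$. We obtain the following bounds, each of which suffices.
\[
\begin{array}{c|c|c}
D\equiv1\ (8),\ D\ge33&D\text{ even},\ D\ge28&D\equiv5\ (8),\ D\ge13\\\hline
\Lambda_D\ge3\log29>10.1&\Lambda_D\ge\frac4{\sqrt5}\log24>5.68&\Lambda_D\ge\frac4{\sqrt5}\log9>3.9
\end{array}
\]
The units $4+\sqrt{17}$ and $5+2\sqrt6$ give $\Lambda_{17}>16$ and $\Lambda_{24}>7$. Finally $L(2,\chi_5)=4\pi^2/5^{5/2}$ and $L(2,\chi_8)=\pi^2/2^{7/2}$. Keeping the first two factors of each product, we find that $Q(5)<0.411/1.72$ and $Q(8)<0.65/2.49$.
\end{proof}

\begin{proposition}\label{stab}
Let $z=e^{-1/X}e(\alpha)$. Uniformly in $\alpha$ and $\cP$ one has $|\Re\Psi_\cP(z)|\le(\kappa+o(1))W(X)$. For every $\eps>0$ there is a $\delta>0$ such that, for large $X$,
\[
|\Re\Psi_\cP(z)|\le(\kappa-\delta)W(X)
\]
unless both $d_X(\cP)\le\eps$ and $|\alpha-a/12|\le\eps/X$ for some $a$ coprime to $12$.
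\end{proposition}

\begin{proof}
Suppose that $|\Re\Psi(z)|/W(X)\to\kappa'\ge\kappa$ along a sequence. By Proposition \ref{Pminor} we may assume that $z=e(a/q)e^{-\tau}$ with $a/q$ fixed and $X\tau\to1+it_0$. We may also assume that the $c(g)$ are fixed. It suffices to show, along a subsequence, that $\kappa'=\kappa$, $q=12$, $t_0=0$ and $d_X(\cP)\to0$. We have
\begin{equation}\label{expand}
\Psi(z)=\sum_gc(g)\sum_{\chi\bmod q}\gamma_g(\chi)\chi(a)S(g\tau,\chi).
\end{equation}
Expanding $\chi$ in additive characters, Lemma \ref{U} gives $S(g\tau,\chi)\ll_qW(X/g)\ll g^{-1/2}W(X)$. We may therefore take limits term by term.

If $\delta_\chi=0$, then $S(g\tau,\chi)=o(W(X))$ by Lemmas \ref{cited}(c) and \ref{Fbound}. The same holds if $\delta_\chi=1$ and the sum $d=\sum_{p\in\Delta}1/p$ of Lemma \ref{compare} tends to infinity. To see this, fix a large $R$ and apply Lemma \ref{cited}(c) with $\log x\sim\ell$. By Lemma \ref{Fbound}, the range $\sigma>R/\ell$ and the points with $|t|>R\sigma$ contribute $O(R^{-1/8}\sqrt\ell)$ to the integral. At the other points the bound $F'/F\ll1/\sigma$ gives
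\[
F(1+\sigma+it,\chi)\ll_R|F(1+\sigma,\chi)|\ll_R\sigma^{-1/2}e^{-d}.
\]
Letting $R\to\infty$ proves the claim.

Two different characters cannot both have $d$ bounded. So exactly one real character $\chi$ survives in \eqref{expand}. Let it be induced by $\chi_D$, with $r=|D|$. By Lemma \ref{compare} and \eqref{gauss},
\[
\Psi(z)=\frac{\chi(a)\theta B_\chi}{\tau\sqrt\ell}\sum_g\frac{c(g)\gamma_g(\chi)}g+o(W(X))
=\frac{\chi(a)\theta\,\mathfrak g(\chi_D)B_{\chi_D}}{\varphi(r)\,\tau\sqrt\ell}\prod_{p\mid q}t_p+o(W(X))
\]
with real local factors $t_p$, which we now bound.

If $p\mid r$ and $p^i\,\|\,q/r$, only $p^i\,\|\,g$ contributes, and $|t_p|\le p^{-i}$. If $p\nmid r$ and $p^i\,\|\,q$, only the exponents $j\ge i-1$ of $p$ in $g$ contribute, and the local sum has modulus at most
\[
\frac1{p-1}+\sum_{j\ge1}\frac{p-1}{p^{2j}}=\frac{2p}{p^2-1}.
\]
The factor $t_p$ is this local sum divided by the Euler factor missing from $B_\chi$. That factor is $(1-p^{-2})^{-1}$ if $\chi_D(p)=1$, and $(1+p^{-1})/(1+p^{-2})$ otherwise. So for $p\nmid r$ we get $|t_p|\le\frac34$ if $p\ge3$, and $t_2^2\le w_D$.

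For $D<0$ the Gauss sum is imaginary, and $|\Re(i/(1+it_0))|\le\frac12$. Altogether $\pi\kappa'^2\le Q(D)$. Lemma \ref{twelve} now forces $D=12$, $\kappa'=\kappa$, and equality at every step. Thus $q=12$, $t_0=0$ and $|\theta|=1$, and the last of these gives $d_X(\cP)\to0$.
\end{proof}

\section{The principal arcs I}\label{prI}

Proposition \ref{stab} leaves the primes $2$ and $3$ undetermined. For $J\subset\{2,3\}$ let $\cQ_J:=\cP_0\cup J$. For these sets the mean of $c(p)\chi(p)$ is $\frac12$ if $\chi=\xi$, $-\frac12$ if $\chi$ is principal, and $0$ for the other two characters modulo $12$. The coefficient of $\xi$ in the expansion of $n\mapsto\omega^{agn}$ is $\xi(ag)\sqrt3/2$. Hence Lemma \ref{cited}(d) gives, as $\sigma\to0$ with $|\arg\sigma|\le\frac\pi4$,
\begin{equation}\label{main}
\Psi_{\cQ_J}(\omega^ae^{-\sigma})=\frac{\xi(a)\kappa}{\sigma\sqrt{\log(1/|\sigma|)}}
+O\Big(\frac1{|\sigma|\log^{3/2}(1/|\sigma|)}\Big)\qquad(a\in\mathbb Z).
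\end{equation}

Until the end of Section \ref{zeros} we let
\[
\tau=\frac{1+o(1)}X,\quad z=\omega^{\pm1}e^{-\tau},\quad
Y=\ell\log\ell,\quad P=\frac XY,\quad \cS_J=\cQ_J\cap[1,P].
\]
If $\cS\subset[1,P]$ and $\cL\subset(P,\infty)$, the composite $d$ in \eqref{add} exceed $P^2$, so
\begin{equation}\label{linear}
\Psi_{\cS\cup\cL}(z)=\Psi_\cS(z)-\sum_{p\in\cL}\Psi_\cS(z^p)+O\big(e^{-X/(3Y^2)}\big).
\end{equation}
The four truncated sets $\cS_J$ are separated by a secondary term.

\begin{lemma}\label{second}
There is a constant $B>0$ such that
\[
\Psi_{\cS_J}(z)-\Psi_{\cS_\emptyset}(z)=(\beta_JB+o(1))\frac X{\ell\sqrt{\log\ell}},
\]
where $\beta_\emptyset=0$, $\beta_{\{2\}}=-\frac1{12}$, $\beta_{\{3\}}=\frac1{24}$ and $\beta_{\{2,3\}}=-\frac18$.
\end{lemma}

\begin{proof}
Let $c=c_{\cP_0}$ and $d\in\{2,3,6\}$, and put $c_d(m)=c(m)\cos(\pi dm/6)$. The cosine depends only on the part $g$ of $m$ composed of the primes $2$ and $3$, and $c(g)=1/g$. Lemma \ref{cited}(d) with $\nu=-\frac12$ gives a constant $B>0$ with
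\[
\sum_{m\le x}c_d(m)\sim-\frac{\lambda_dBx}{(\log x)^{3/2}},\qquad
\lambda_d:=\frac{\sum_gg^{-2}\cos(\pi dg/6)}{\sum_gg^{-2}} .
\]
Here $\lambda_2=\frac16$, $\lambda_3=-\frac18$ and $\lambda_6=-\frac12$. The Dirichlet series of $c_d$ tends to $0$ as $s\to1^+$, and so
\begin{equation}\label{logsum}
\sum_{m\le x}\frac{c_d(m)}m=-\sum_{m>x}\frac{c_d(m)}m\sim\frac{2\lambda_dB}{\sqrt{\log x}} .
\end{equation}
As in \eqref{linear}, we have
\[
\Psi_{\cS_\emptyset}(z^d)=\Psi_{\cP_0}(z^d)+\sum_{p\in\cP_0,\ p>P}\Psi_{\cP_0}(z^{dp})+O(1).
\]
The first term on the right is $O(X\ell^{-3/2})$ by \eqref{main}. By the prime number theorem in the classes $\pm5$ modulo $12$, the sum equals
\[
\frac1{2\ell}\int_P^\infty\sum_mc_d(m)e^{-mdu\tau}du+O\Big(\frac{X\log^2Y}{\ell^2}\Big).
\]
The integral is $(d\tau)^{-1}\sum_mc_d(m)e^{-mdP\tau}/m$. By \eqref{logsum} and partial summation we conclude that $\Psi_{\cS_\emptyset}(z^d)\sim(\lambda_d/d)BX/(\ell\sqrt{\log\ell})$. Now apply \eqref{add} with $\cL=J$.
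\end{proof}

\section{The principal arcs II}\label{prII}

Fix $J$, and let $E_J(z)$ be the expectation of $\exp\Psi_\cP(z)$ conditional on $\cP\cap\{2,3\}=J$. All probabilities in this section are conditional on that event. For $p>P$ put
\[
\phi_p:=-\Psi_{\cQ_J}(z^p)-\log p,\qquad
R_p:=\frac{1+|e^{\phi_p}|}{|1+e^{\phi_p}|}\le\coth\frac{|\Re\phi_p|}2 .
\]
We call $p$ \emph{critical} if $|\Re\phi_p|\le1/X$. Thus $R_p\ll X$ for noncritical $p$.

Let $f_\pm(\sigma):=-\Psi_{\cQ_J}(\omega^{\pm5}e^{-\sigma})$. By \eqref{main} and Cauchy's estimates, as $\sigma\to0$ with $|\arg\sigma|\le\frac\pi8$ we have
\begin{equation}\label{fpm}
f_\pm\sim\frac\kappa{\sigma\sqrt{\log(1/|\sigma|)}},\qquad
\sigma f_\pm'\sim-f_\pm,\qquad\sigma^2f_\pm''\ll|f_\pm|.
\end{equation}

\begin{lemma}\label{loss}
There are at most two critical primes, and they lie in $\cP_0\cap(P,X/\ell]$. The sum of $\log R_p$ over the noncritical $p>P$ is $O(X/\ell^3)$.
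\end{lemma}

\begin{proof}
If $p>X/\ell$ or $p\notin\cP_0$, then $\Re\phi_p\le-\frac12\log p$, by Lemma \ref{U} and \eqref{main}. Moreover $R_p=1+O(e^{-p/(2X)})$ for $p>X^{3/2}$. These primes thus contribute $O(X^{3/4})$.

For the remaining primes in either class modulo $12$ we have $\Re\phi_p=x(\log p)$, where $x(v)=\Re f(e^v\tau)-v$ and $f$ is one of $f_\pm$. By \eqref{fpm}, $x$ decreases from a positive value at $\log P$ to a negative value at $\log(X/\ell)$, and $x'\le-\ell/4$ wherever $x\ge-\ell/2$. If $\log u_0$ is its zero, then
\begin{equation}\label{slope}
|\Re\phi_p|\ge\min\big(\ell/2,\ (\ell/4)|\log(p/u_0)|\big).
\end{equation}
So a critical prime is within $o(1)$ of $u_0$. The noncritical primes with $|\log(p/u_0)|\le\ell^{-4}$ contribute $O(u_0\ell^{-4}\cdot\ell)$. By \eqref{slope} and the Brun--Titchmarsh inequality, the rest contribute
\[
\ll\sqrt X+\frac{u_0}{\ell^2}\int_0^\infty\log\coth t\,dt\ll\frac X{\ell^3}.\qedhere
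\]
\end{proof}

Write $\Pr(\cS)$ for the probability that $\cP\cap[1,P]=\cS$, and consider the holomorphic function
\[
M_J(z):=\Pr(\cS_J)\,e^{\Psi_{\cS_J}(z)}\prod_{p>P}\frac{p\,(1+e^{\phi_p})}{p+1}.
\]
We write $M_J=G_J\Pi_J$, where $\Pi_J\ll1$ is the product of $1+e^{\phi_p}$ over the critical primes, and $G_J\ne0$ is the product of all the other factors.

\begin{proposition}\label{factor}
One has $E_J(z)=G_J\big((1+o(1))\Pi_J+O(e^{-\ell^3})\big)$. Moreover
\[
\log|G_J|=(\kappa+o(1))W(X),\qquad
\log\Big|\frac{G_J}{G_\emptyset}\Big|=(\beta_JB+o(1))\frac X{\ell\sqrt{\log\ell}} .
\]
\end{proposition}

\begin{proof}
For $\cS\subset[1,P]$ let
\[
Z(\cS):=e^{\Psi_\cS(z)}\prod_{p>P}\frac{p+\exp(-\Psi_\cS(z^p))}{p+1},
\]
and define $Z^*(\cS)$ in the same way with $\Re\Psi_\cS$ in place of $\Psi_\cS$. By \eqref{linear} and independence, conditionally on $\cP\cap[1,P]=\cS$ we have
\begin{equation}\label{cond}
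\mathbb E\,e^{\Psi_\cP(z)}=Z(\cS)+O\big(e^{-X/(3Y^2)}Z^*(\cS)\big),\qquad
\mathbb E\,|e^{\Psi_\cP(z)}|\sim Z^*(\cS).
\end{equation}
Write $\cS=\cS_J\triangle\Delta$, and let $p_1$ be the least element of $\Delta$, with $p_1=P$ if $\Delta$ is empty. Since $c_\cS(m)=c_{\cQ_J}(m)$ for $m<p_1$, we have
\begin{equation}\label{pert}
\sum_{p>P}|\Psi_\cS(z^p)-\Psi_{\cQ_J}(z^p)|\ll X^2e^{-p_1/(2Y)}.
\end{equation}
Put $G^*=\Pr(\cS_J)Z^*(\cS_J)$. We have $\Pr(\cS_J)=e^{-O(P)}$ and $\sum_{P<p\le X}1/p=o(1)$. So \eqref{lip}, \eqref{main} and \eqref{cond} give $\log G^*=(\kappa+o(1))W(X)$. By \eqref{pert} and Lemma \ref{loss},
\begin{equation}\label{GG}
\log|G_J|=\log G^*+O(X/\ell^3).
\end{equation}

By \eqref{lip} and \eqref{main} we can fix $\eps_0>0$ with the following property. If $d_X(\cP)\le2\eps_0$, and $p$ is $1$ or a prime in $[5,P]$, then
\begin{equation}\label{sign}
\xi(p)\Re\Psi_\cP(z^p)\ge\tfrac12\kappa W(X/p).
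\end{equation}
By Proposition \ref{stab}, the sets with $\sum_{p\in\Delta}1/p>\eps_0$ contribute $O(e^{(\kappa-\delta)W(X)})$ to $E_J$, which is admissible. Consider any other $\Delta$. By \eqref{add} and \eqref{sign}, changing a prime $p\in\Delta$ away from its state in $\cS_J$ lowers $\Re\Psi(z)$ by at least $\frac12\kappa W(X/p)$, whatever the primes above $P$ may be. It multiplies the probability by at most $p$. Since $W(Y)/\ell\to\infty$, it follows that
\begin{equation}\label{cost}
\frac{\Pr(\cS)Z^*(\cS)}{G^*}\ll\prod_{p\in\Delta}\varrho_p,\qquad
|t(\Delta)|\le\prod_{p\in\Delta}\varrho_p,\qquad\sum_{p\le P}\varrho_p=o(1),
\end{equation}
where
\[
\varrho_p:=e^{-\kappa W(X/p)/3},\qquad
t(\Delta):=\frac{\Pr(\cS)e^{\Psi_\cS(z)}}{\Pr(\cS_J)e^{\Psi_{\cS_J}(z)}} .
\]
Hence the errors in \eqref{cond}, together with all sets having $p_1\le\ell^{9/4}$, contribute $O(G^*\exp(-X/\ell^{14/5}))$. By \eqref{GG} this is $O(|G_J|e^{-\ell^3})$.

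If $p_1>\ell^{9/4}$, then \eqref{pert} and the bound $R_p\ll X$ for noncritical $p$ give
\[
\Pr(\cS)Z(\cS)=G_J\,t(\Delta)\big(\Pi_J+O(e^{-p_1/(3Y)})\big).
\]
We sum this over $\Delta$ using \eqref{cost} and $t(\emptyset)=1$. The error terms are admissible, since $e^{-p_1/(3Y)}\le e^{-\ell^3}$ when $p_1\ge\ell^5$, while $\varrho_{p_1}\le e^{-X/\ell^6}$ otherwise. This proves the formula for $E_J$.

For the last assertion we use \eqref{GG}, and note that $\Pr(\cS_J)$ does not depend on $J$. The function $x\mapsto\log(p+e^x)$ is $1$-Lipschitz. For $P<p\le X/\ell$, \eqref{main} gives
\[
\Psi_{\cQ_J}(z^p)-\Psi_{\cQ_\emptyset}(z^p)\ll(X/p)(\log\ell)^{-3/2},
\]
and the sum of these bounds is $O(X\ell^{-1}(\log\ell)^{-3/2}\log\log\ell)$. The primes $p>X/\ell$ contribute $O(X^{3/4})$ to $\log Z^*(\cS_J)$, as in Lemma \ref{loss}. The assertion thus follows from Lemma \ref{second}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{zeros}

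Let $E^\circ$ be the expectation \eqref{E} conditional on $2\notin\cP$. For such $\cP$ we have $\Psi_{\cP\cup\{2\}}(z)=-\Psi_\cP(-z)$. Thus $E^\circ(-z)$ is the expectation conditional on $2\in\cP$, and
\[
\sum_{k\equiv j\,(12)}b_ke^{-k\tau}=\frac{2+(-1)^j}{36}\sum_{a\bmod12}\omega^{-aj}E^\circ(\omega^ae^{-\tau}).
\]
By Proposition \ref{stab} only $a=\pm1$ and $a=6\pm1$ matter. These give the two conditional expectations at $z=\omega^{\pm1}e^{-\tau}$. There the terms $\exp(-\Psi_\cP(z))$ are negligible, by Proposition \ref{stab} and \eqref{sign}. Therefore, for some $\delta>0$,
\begin{equation}\label{TT}
\sum_{k\equiv j\,(12)}b_ke^{-k\tau}=T_+(\tau)+T_-(\tau)+O\big(e^{(\kappa-\delta)W(X)}\big),
\end{equation}
where $T_\pm$ is a linear combination of the four functions $E_J(\omega^{\pm1}e^{-\tau})$ with fixed nonzero coefficients.

By Proposition \ref{factor} the set $J=\{3\}$ dominates. We fix this $J$ and indicate the choice of arc by a superscript. Then, with constants $\gamma_\pm\ne0$,
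\begin{equation}\label{Tpm}
T_\pm=\gamma_\pm G^\pm\big((1+o(1))\Pi^\pm+O(e^{-\ell^3})\big).
\end{equation}
We shall find a zero of $T_+$ at which $T_-$ is large.

\begin{lemma}\label{unmatched}
Let $\eta=e^{-\ell^3/4}$. There are $\tau_0=(1+o(1))/X$ and a prime $p>P$ such that at $\tau_0$ one has $1+e^{\phi_p^+}=0$, while $|1+e^{\phi_{p'}^-}|\ge\eta$ for every prime $p'>P$.
\end{lemma}

\begin{proof}
Define $U$ by $\kappa W(X/U)=\ell$, so that $U\asymp X/(\ell\sqrt{\log\ell})$. By the prime number theorem, $[U,U(1+1/\ell)]$ contains an interval $I$ of length $N=X^{1/4}$ with $\gg N/\ell$ primes $p\equiv5\pmod{12}$. By \eqref{fpm}, for $u\in I$ the equation
\[
f_+(\sigma)=\log u+\pi i
\]
has a solution $\sigma(u)\sim U/X$ depending smoothly on $u$. The first two derivatives of $\log\sigma$ with respect to $\log u$ are $O(1/\ell)$. Put $\tau(u)=\sigma(u)/u$. For each of our primes $p$, the factor $1+e^{\phi_p^+}$ vanishes at $\tau(p)$. Call $p$ \emph{matched with} $p'$ if $|1+e^{\phi_{p'}^-}|<\eta$ at $\tau(p)$. It suffices to show that only $o(N/\ell)$ primes are matched.

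A matching $p'$ is critical, and $\phi_{p'}^-=f(p'\tau)-\log p'$. Here $f=f_-$ if $p'\equiv5$ and $f=f_+$ if $p'\equiv7\pmod{12}$. Fix one of these cases. Define $h(u)\sim U$ by $\Re f(h\tau(u))=\log h$; this is the number $u_0$ of Lemma \ref{loss}. Implicit differentiation with respect to $\log u$, using \eqref{fpm}, gives $h'=1+o(1)$ and $h''\ll1/U$. By \eqref{slope} we have $p'=h(p)+O(X\eta)$.

Three matched pairs $(p,p')$ therefore span a triangle of area $O(N^3/U+NX\eta)=o(1)$. As they are lattice points, all matched pairs are collinear. If there are at least two, their line is $\gamma p'=\alpha p+\beta$, with coprime positive integers $\alpha,\gamma\ll N$ and an integer $\beta\ll X^2$.

If $\beta\ne0$, the pairs are simultaneous prime values of two nonproportional linear forms in a variable taking $O(N)$ consecutive values. The upper bound sieve \cite[Thm.~2.3]{HR} shows that their number is
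\[
\ll\Big(\frac{|\alpha\beta\gamma|}{\varphi(|\alpha\beta\gamma|)}\Big)^2\frac N{\log^2N}\ll\frac{N\log^2\ell}{\ell^2}.
\]
If $\beta=0$, then $p'=p$ because $p>\gamma$. In this case $f=f_-$, and
\[
f_-(\sigma(p))-f_+(\sigma(p))=2\pi im+O(\eta)
\]
for an integer $m\ll\ell$. We claim that each $m$ arises from fewer than $n=\lceil\ell^{3/2}\rceil$ primes, which will finish the proof.

As a power series in $w=e^{-\sigma}$, the difference $f_--f_+$ has coefficients bounded by $2$ and begins with $iw$. Let $\Theta(w)$ be $f_--f_+-2\pi im$ if $m\ne0$, and $(f_--f_+)/w$ if $m=0$. Then $|\Theta(0)|\ge1$, and $\Theta\ll Y$ on $|w|\le1-1/(2Y)$. The points $e^{-\sigma(p)}$ lie in $|w|\le1-1/Y$ and are $X^{-2}$-separated. Suppose that $\Theta\ll\eta$ at $n$ of them. Its Lagrange interpolation polynomial at these points is $O(\eta n(2X^2)^n)=o(1)$ on the unit disc. Subtracting it and applying Jensen's formula, we get $n\ll Y\log Y$, which is false.
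\end{proof}

Let $\rho=e^{-\ell^3/3}$. By the proof of Lemma \ref{loss}, on each arc at most two primes are critical anywhere in the disc $|\tau-\tau_0|\le10\rho$. For these primes $|d\phi_p/d\tau|\asymp\ell X$ and $d^2\phi_p/d\tau^2\ll\ell X^2$ on the disc. So each of their factors $1+e^{\phi_p}$ has at most one zero there.

One of the circles about $\tau_0$ of radius $\rho$ or $3\rho$ keeps a distance at least $\rho$ from the zeros belonging to the arc $+$. On this circle $|\Pi^+|\gg\rho^2$, so \eqref{Tpm} gives $T_+=(\gamma_++o(1))M_J^+$. Since $M_J^+$ vanishes at $\tau_0$, Rouch\'e's theorem yields a zero $\tau$ of $T_+$ with $|\tau-\tau_0|<3\rho$.

At this point $|\Pi^-|\gg\eta^2$ by Lemma \ref{unmatched}, and so $|T_-(\tau)|\gg\eta^2|G^-|=e^{(\kappa+o(1))W(X)}$. Theorem \ref{T3} now follows from \eqref{TT}.\qed

\section{Proof of Theorem \ref{T2}}\label{last}

For large $K$ define $X$ by $K=\kappa XW(X)$, and put $H=K/X=\kappa W(X)$. Then $\ell\sim\frac12\log K$ and $2H\sim C\sqrt K(\log K)^{-1/4}$.

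Recall that $\Phi_n(z)=\Phi_m(z^{n/m})$, where $m$ is the squarefree kernel of $n$. Cauchy's inequality and Proposition \ref{stab} give $\log A(K)\le(2+o(1))H$, that is,
\begin{equation}\label{upper}
\log A(k)\le(C+o(1))\sqrt k(\log k)^{-1/4}.
\end{equation}
The same identity shows that
\begin{equation}\label{eb}
e_k=b_k+O\big(\max_{i\le k/2}A(i)\big).
\end{equation}
As $|b_k|\le A(k)$, it suffices to prove the lower bound and the assertion on signs for $b_k$.

Fix small $\gamma,\lambda>0$, and then $\eta>0$ sufficiently small in terms of them. Let $I=[(1-\eta)K,(1+\eta)K]$. By \eqref{upper}, the term with $k=xK$ in Theorem \ref{T3} has modulus at most $\exp((2\sqrt x-x+o(1+x))H)$. The terms with $k\notin I$ are therefore negligible. So each class $j$ modulo $12$ contains a $k_j\in I$ with
\begin{equation}\label{one}
|b_{k_j}|e^{-k_j/X}\ge e^{(1-o(1))H}.
\end{equation}

By Cauchy's formula and Proposition \ref{stab}, for an absolute $\delta\in(0,1)$ we have
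\[
b_ke^{-k/X}=\sum_{a\in\{1,5,7,11\}}\omega^{-ak}\int_{|\beta|\le1/(2\pi X)}E\big(\omega^ae^{-1/X}e(\beta)\big)e(-k\beta)\,d\beta+O\big(e^{(1-\delta)H}\big),
\]
and the integrands are at most $e^{(1+o(1))H}$ in modulus. For $k\in I$ we have $|2\pi(k-K)\beta|\le\eta H$. Replace $e(-(k-K)\beta)$ by the first $n=\lceil2H/\log(1/\eta)\rceil$ terms of its Taylor series. The error is at most $(e\eta H/n)^n\le e^{-H}$. Taking real parts, we obtain real polynomials $Q_j$ of degree less than $n$ with
\begin{equation}\label{poly}
b_ke^{-k/X}=Q_j(k)+O\big(e^{(1-\delta)H}\big)\quad(k\in I,\ k\equiv j\ (12)),\qquad Q_{j+6}=-Q_j .
\end{equation}

Suppose that $|Q_j|\le e^{(1-\gamma)H}$ at $\lambda\eta K$ or more integers of $I$. Since $n=o(K)$, we can select $n$ of them with consecutive gaps at least $\lambda\eta K/(2n)$. Lagrange interpolation then gives
\[
|Q_j(k_j)|\le e^{(1-\gamma)H}\frac{(8n/\lambda)^{n-1}}{(n-1)!}
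\le e^{(1-\gamma)H}(8e/\lambda)^n\le e^{(1-\gamma/2)H},
\]
by the choice of $\eta$. This contradicts \eqref{one} and \eqref{poly}.

We may assume that $\gamma<\delta$. It follows that, for all but $12\lambda\eta K$ integers $k\in I$, the number $b_k$ has the sign of $Q_j(k)$, where $j\equiv k\pmod{12}$, and
\[
\log|b_k|\ge(2-\gamma-\eta-o(1))H .
\]
Each $Q_j$ has fewer than $n$ real zeros, so $Q_j(k)Q_j(k+6)>0$ for all but $O(n)=o(K)$ integers $k$. Since $Q_{j+6}=-Q_j$, we have $b_kb_{k+6}<0$ for all but a proportion $O(\lambda)$ of $I$.

The large integers can be covered by adjacent intervals of this form. As $\gamma$, $\lambda$ and $\eta$ may be taken arbitrarily small, a diagonal argument gives a set of density one on which $b_kb_{k+6}<0$ and $\log|b_k|\ge(C-o(1))\sqrt k(\log k)^{-1/4}$. Together with \eqref{upper} and \eqref{eb}, this proves Theorem \ref{T2}.\qed

\end{document}
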